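\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\d{{\rm d}}
\def\dist{{\rm dist}}
\def\into{\rightsquigarrow}

\begin{document}

\title[Global attractors and their dynamics in Euclidean space]
{An elementary embedding of global attractors and their dynamics in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be the global attractor of a dissipative equation in a Hilbert space. Suppose that the vector field is Lipschitz on $\A$ and that $\A-\A$ has finite Assouad dimension $d$. We give a self-contained proof of a theorem of Pinto de Moura, Robinson and S\'anchez-Gabites: a linear copy of the dynamics on $\A$ occurs in an ordinary differential equation in $\R^m$ with unique solutions, whose global attractor is as close to that copy as we please. The proof works for all $m>\max\{d+1,4\}$. It does not use shape theory, the cellularity criterion, smoothing theory or Osgood's criterion.
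\end{abstract}

\maketitle

\section{Introduction}

This paper is about modelling the long-time behaviour of a dissipative partial differential equation
\begin{equation}\label{pde}
\frac{\d u}{\d t}=\G(u),\qquad u\in H,
\end{equation}
by finitely many ordinary differential equations. Here $H$ is a real Hilbert space, on which \eqref{pde} generates a continuous semigroup $S(t)$.

\begin{definition}
A compact set $\A\subset H$ is the \emph{global attractor} of \eqref{pde} if $S(t)\A=\A$ for all $t\ge0$ and, for each bounded set $B$, every neighbourhood of $\A$ contains $S(t)B$ for all large $t$.
\end{definition}

We look for an equation
\begin{equation}\label{ode}
\frac{\d x}{\d t}=\mathcal F(x),\qquad x\in\R^m,
\end{equation}
that contains a copy of the dynamics on $\A$ and has little else in its attractor. An inertial manifold provides one (Foias et al., 1988), but many equations are not known to have such a manifold. Eden et al.\ (1994) did without it, at the cost of a discontinuous $\mathcal F$ and of uniqueness. Pinto de Moura et al.\ (2010) recovered uniqueness by assuming a bound on the \emph{Assouad dimension} $\dim_{\rm A}$. This is the infimum of those $s$ for which there is an $M$ such that every ball of radius $R$ in the set is covered by $M(R/r)^s$ balls of radius $r$, whenever $r<R$.

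We prove their main result (Theorem 1.2 of the arXiv version) in the following form. The original statement has $6$ in place of $4$.

\begin{theorem}\label{main}
Let \eqref{pde} have a global attractor $\A$ on which $\G$ is Lipschitz, and let $d=\dim_{\rm A}(\A-\A)<\infty$. Given $m>\max\{d+1,4\}$ and $\varepsilon>0$, there are a bounded linear map $L:H\to\R^m$ and a continuous vector field $\mathcal F$ on $\R^m$, smooth off $L\A$, such that:
\begin{enumerate}
\item[1.] solutions of \eqref{ode} are unique, both forwards and backwards in time;
\item[2.] $L$ embeds $\A$, and $L\A$ is invariant under \eqref{ode};
\item[3.] each solution $u(t)$ of \eqref{pde} on $\A$ equals $L^{-1}(x(t))$ for exactly one solution $x(t)$ of \eqref{ode};
\item[4.] \eqref{ode} has a global attractor $\mathcal X$, which contains $L\A$ and lies in the $\varepsilon$-neighbourhood of $L\A$.
\end{enumerate}
\end{theorem}

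The original proof obtains uniqueness from the log-Lipschitz embedding theorem of Robinson (2010) and Osgood's criterion. It then makes $L\A$ the attractor of a gradient flow, using shape theory, the cellularity criterion (McMillan, 1964; Daverman, 1986), a theorem of Brown (1960) and the smoothing theory of Kirby and Siebenmann (1977). The closest later work that we know, Robinson and S\'anchez-Gabites (2016), treats discrete time. It simplifies the shape theory but still quotes the cellularity criterion.

We use none of these results. The main facts that we quote are Rademacher's theorem, Dugundji's extension theorem, Brouwer's no-retraction theorem and the Mayer--Vietoris sequence in degree zero.

The new argument also supplies a missing range of dimensions. In Proposition 2.2 of Pinto de Moura et al.\ (2010), Osgood's criterion needs a logarithmic exponent $\gamma\le1$. The embedding into $\R^n$ used there, where $n=m-1$, provides only $\gamma>(2+n)/(2(n-s))$ with $s>d$. As written, that proof therefore requires $m>2d+3$.

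\subsection*{Structure of the paper}

Two observations shorten the work.
\begin{itemize}
\item Uniqueness can be tested one scale at a time, in coordinates suited to that scale. In Section \ref{sec:dyn} we obtain such coordinates from explicit shears, and then find the vector field with a partition of unity.
\item Since $\varepsilon$ is fixed, we need only one diffeomorphism that squeezes $L\A$ into a small ball. In Section \ref{sec:top} we build it from flows, so that nothing has to be smoothed afterwards.
\end{itemize}
Section \ref{sec:proof} joins the two constructions.

Throughout, $n=m-1$, we fix $s$ with $d<s<n$, and we rescale the norm so that $\A$ has diameter at most $1$. As in the original paper, solutions on $\A$ satisfy \eqref{pde} in $H$. By invariance and Gronwall's inequality, each point of $\A$ lies on exactly one $C^1$ solution $u:\R\to\A$. Thus $S(t)|_\A$ is a homeomorphism, whose inverse we denote by $S(-t)$.

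\section{Carrying the dynamics on $\A$ into $\R^m$}\label{sec:dyn}

In this section $r_k=2^{-k}$, and $C$ denotes constants that do not depend on the indices or points involved. We write $\alpha\lesssim\beta$ for $\alpha\le Ck^C\beta$.

We first choose $L$, together with linear maps $L_k$ that have bounded distortion at the scale $r_k$. The random functionals below are those of Hunt and Kaloshin (1999), Olson and Robinson (2010) and Robinson (2010), except that we let their weights peak at any chosen scale.

\begin{lemma}\label{random}
There are $\gamma>0$, an infinite set $I$ of positive integers, and linear functionals $\lambda_1,\dots,\lambda_n$ and $\mu^k_1,\dots,\mu^k_n$ $(k\in I)$ of norm at most $C$, such that the maps
\[
\ell_{k,i}=(\mu^k_1,\dots,\mu^k_i,\lambda_{i+1},\dots,\lambda_n),\qquad k\in I,\quad 0\le i\le n,
\]
satisfy, for all $z\in\A-\A$,
\begin{gather}
\|z\|\le Ck^\gamma|\ell_{k,i}z|+r_k^2,\label{allscales}\\
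|\ell_{k,n}z|\le2r_k\ \Longrightarrow\ \|z\|\le Cr_k.\label{onescale}
\end{gather}
\end{lemma}

\begin{proof}
For $j\ge0$ let $D_j=\{z\in\A-\A:2^{-j-1}<\|z\|\le2^{-j}\}$. For $0<\eta\le1$ this set contains an $\eta2^{-j}$-net of at most $C\eta^{-s}$ points. Normalising the net for $\eta=1/4$ gives at most $C$ unit vectors $e_{j,p}$ such that each $z\in D_j$ has $\langle z,e_{j,p}\rangle\ge2^{-j-2}$ for some $p$. A \emph{random functional centred at $c$} is
\[
\lambda(u)=\sum_{j,p}\frac{\xi_{j,p}}{(1+|j-c|)^2}\,\langle u,e_{j,p}\rangle,
\]
with the $\xi_{j,p}$ independent and uniform in $[-1,1]$. Its norm is at most $C$. Conditioning on all coefficients but one shows that, for $z\in D_j$ and $\eta>0$,
\[
\mathbb P\big(|\lambda(z)|\le\eta2^{-j}\big)\le4\eta(1+|j-c|)^2.
\]

Take the $\lambda_i$ centred at $0$ and the $\mu_i^k$ centred at $k$, all independent. Fix $\ell=\ell_{k,i}$, and let $w_j$ be the largest value of $1+|j-c|$ over the centres $c$ of its components. Put $\gamma=(2n+2)/(n-s)$ and $\eta_j=aw_j^{-\gamma}$, where $0<a\le1$. If $|\ell z|\le\eta_j2^{-j}$ for some $z\in D_j$, then $|\ell z'|\le C\eta_j2^{-j}$ for some $z'$ in the $\eta_j2^{-j}$-net. The latter event has probability at most
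\[
C\eta_j^{-s}(\eta_jw_j^2)^n=Ca^{n-s}w_j^{-2},
\]
with $C$ independent of $a$. Since $\sum_jw_j^{-2}\le4$, we can fix $a$ so that, for each $k$, with probability at least $1/2$,
\begin{equation}\label{lower}
|\ell_{k,i}z|>aw_j^{-\gamma}2^{-j}\qquad\text{for all $i$, $j$ and $z\in D_j$.}
\end{equation}
By Fatou's lemma some outcome satisfies \eqref{lower} for an infinite set $I$ of values of $k$.

If $z\in D_j$ and $\|z\|>r_k^2$, then $j<2k$ and $w_j\le2k$, which gives \eqref{allscales}. For $i=n$ we have $w_j=1+|j-k|$. So $|\ell_{k,n}z|\le2r_k$ implies $a2^{k-j}\le2(1+|k-j|)^\gamma$. This bounds $k-j$ from above and gives \eqref{onescale}.
\end{proof}

Define maps from $H$ to $\R^m$ by
\[
L=(0,\lambda_1,\dots,\lambda_n),\qquad L_k=(\mu_1^k,\dots,\mu^k_n,0).
\]
Taking $i=0$ and $k\to\infty$ in \eqref{allscales} shows that $L$ is injective on the compact set $\A$, and so embeds it.

Next we pass from $L$ to $L_k$ by shears. This is the trick of Klee (1955), applied to one coordinate at a time as in the work of Nori, Srinivas (1991) and Kaliman (1991) on affine varieties. The shears come from the extension formula of McShane (1934). What makes them useful here is that, because $\A$ is invariant, this formula matches velocities as well as positions.

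\begin{lemma}\label{shear}
For each $k\in I$ there is a diffeomorphism $K_k$ of $\R^m$ such that, for all $x,w\in\R^m$ and $u\in\A$, the quantities
\begin{align*}
\rho(x,w,u)&=|x-Lu|+|w-L\G(u)|,\\
\rho_k(x,w,u)&=|K_k(x)-L_ku|+|DK_k(x)w-L_k\G(u)|
\end{align*}
satisfy $\rho_k\lesssim\rho+r_k^2$ and $\rho\lesssim\rho_k+r_k^2$.
\end{lemma}

\begin{proof}
Replace the coordinates of $L$ by those of $L_k$, one by one from the left. At each of the $m$ steps, the $n$ coordinates left alone form one of the maps $\ell=\ell_{k,i}$, and the remaining coordinate changes by a functional $b$ of norm at most $C$. By the chain rule it is enough to treat one step. We shall find a smooth $\varphi:\R^n\to\R$ such that, for all $y,\zeta\in\R^n$ and $u\in\A$,
\begin{equation}\label{jet}
|\varphi(y)-bu|+|\nabla\varphi(y)\cdot\zeta-b\G(u)|\lesssim|y-\ell u|+|\zeta-\ell\G(u)|+r_k^2 .
\end{equation}
The shear that adds $\varphi$ of the other coordinates to the changing one then satisfies both estimates, since it does not alter the terms on the right of \eqref{jet}.

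By \eqref{allscales} there is a $\Lambda$ with $1\le\Lambda\lesssim1$ such that $|bz|\le\frac12\Lambda|\ell z|+Cr_k^2$ on $\A-\A$. The function
\[
\psi(y)=\min_{v\in\A}\big(bv+\Lambda|y-\ell v|\big)
\]
is $\Lambda$-Lipschitz. If $v$ attains the minimum at $y$, then for every $u\in\A$
\[
\Lambda|y-\ell v|-\Lambda|y-\ell u|\le b(u-v)\le\tfrac12\Lambda\big(|y-\ell u|+|y-\ell v|\big)+Cr_k^2.
\]
Hence $|y-\ell v|\le3|y-\ell u|+Cr_k^2$, and \eqref{allscales} gives
\begin{equation}\label{close}
\|u-v\|+|\psi(y)-bu|\lesssim|y-\ell u|+r_k^2.
\end{equation}
Let $v(t)$ be the solution in $\A$ with $v(0)=v$. Using $v(t)$ as a competitor in the minimum, we get
\[
\psi\big(y+\ell(v(t)-v)\big)\le\psi(y)+b(v(t)-v)\qquad\text{for all }t\in\R,
\]
with equality at $t=0$. If $\psi$ is differentiable at $y$, it follows that
\[
\nabla\psi(y)\cdot\ell\G(v)=b\G(v).
\]
Since $|\nabla\psi|\le\Lambda$ and $\G$ is Lipschitz, this identity and \eqref{close} show that $\psi$ satisfies \eqref{jet} wherever it is differentiable, which is almost everywhere. Let $\varphi$ be a mollification of $\psi$ at the scale $r_k^2$.
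\end{proof}

\begin{proposition}\label{field}
There is a continuous vector field $g$ on $\R^m$, smooth off $L\A$, such that $g(Lu)=L\G(u)$ for $u\in\A$ and solutions of $\dot x=g(x)$ are unique.
\end{proposition}

\begin{proof}
By \eqref{onescale} there is a constant $C_1$, independent of $k$, such that for $u,v\in\A$
\begin{equation}\label{C1}
|L_ku-L_kv|\le2r_k\ \Longrightarrow\ |L_k\G(u)-L_k\G(v)|<(C_1-1)r_k.
\end{equation}
Thin out $I$ so that any two of its elements differ by a factor of at least $3$, and so that all are large enough for Lemma \ref{shear} to give
\begin{align}
\rho\le r_k^2&\ \Longrightarrow\ \rho_k\le r_k/2,\label{down}\\
\rho_k\le(C_1+1)r_k&\ \Longrightarrow\ \rho\le r_k^{2/3}.\label{up}
\end{align}
Let $\Omega_k$ be the compact set of those $x$ with $\dist(K_k(x),L_k\A)\le r_k$. It is a neighbourhood of $L\A$ by \eqref{down}. For $x\in\Omega_k$ we can choose $v\in\A$, and then $w$, so that $\rho_k(x,w,v)\le r_k$. Thus $\Omega_k$ lies within $r_k^{2/3}$ of $L\A$, by \eqref{up}.

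Call a vector $w$ \emph{$k$-admissible at $x$} if
\[
|DK_k(x)w-L_k\G(u)|<C_1r_k\quad\text{for all $u\in\A$ with }|K_k(x)-L_ku|\le r_k,
\]
and \emph{admissible} if this holds for every $k\in I$. The condition is convex in $w$, and it is vacuous outside $\Omega_k$. By \eqref{C1}, it holds as soon as $\rho_k(x,w,v)\le r_k$ for a single $v\in\A$.

\smallskip
(1) \emph{Construction of $g$.} The vector $g(Lv):=L\G(v)$ is admissible at $Lv$, by \eqref{down}. A point $x\notin L\A$ lies in only finitely many $\Omega_k$. If it lies in none, any $w$ is admissible at $x$. Otherwise take the largest $k$ with $x\in\Omega_k$, and choose $v,w$ with $\rho_k(x,w,v)\le r_k$. For $j<k$ in $I$ we have $\rho(x,w,v)\le r_k^{2/3}\le r_j^2$, and so $\rho_j(x,w,v)\le r_j$. Hence $w$ is admissible at $x$.

The same $w$ is admissible at all nearby points. Indeed, only finitely many $\Omega_k$ come near $x$, and the failure of $k$-admissibility is a closed condition on $x$ because $\A$ is compact. A partition of unity now gives a smooth field $g$ on $\R^m\setminus L\A$ that is admissible everywhere.

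\smallskip
(2) \emph{Continuity.} For $x\in\Omega_k$, admissibility and \eqref{up} provide $u\in\A$ with
\[
|x-Lu|+|g(x)-g(Lu)|\le r_k^{2/3}.
\]
Since $g|_{L\A}$ is continuous, $g$ is continuous at each point of $L\A$.

\smallskip
(3) \emph{Uniqueness.} Local uniqueness is clear off $L\A$. Let $x(t)$ be a solution with $x(0)=Lu(0)$, where $u(t)$ is a solution in $\A$, and put $e(t)=K_k(x(t))-L_ku(t)$. Then $|e(0)|\le r_k/2$ by \eqref{down}. Admissibility says that $|\dot e|<C_1r_k$ whenever $|e|\le r_k$. Both inequalities therefore hold for $|t|\le1/(2C_1)$, and on this interval \eqref{up} gives $|x(t)-Lu(t)|\le r_k^{2/3}$. The interval does not depend on $k$, so $x(t)=Lu(t)$ on it.
\end{proof}

\section{Squeezing $L\A$ into a ball}\label{sec:top}

We now show that $X=L\A$ can be moved into a small ball by a diffeomorphism supported near $X$. This is a smooth form of the cellularity statement that Pinto de Moura et al.\ (2010) take from Daverman (1986). The method is engulfing, and the plan of treating a skeleton and its dual separately is that of Stallings (1962) and McMillan (1964). The case we need can be proved directly by pushing along straight lines.

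\begin{definition}
Let $U\subseteq\R^N$ be open and let $P,Q\subset\R^N$ be compact. We write \emph{$P\into Q$ in $U$} if, for each open $O\supseteq Q$, there is a diffeomorphism $h$ with $h(P)\subset O$ that is a finite composition of flow maps of smooth vector fields compactly supported in $U$.
\end{definition}

This relation is transitive, and it holds when $P\subseteq Q$.

A \emph{polyhedron} is a finite union of simplices, and negative dimension means empty. We write $b*Y$ for the union of the segments from $b$ to the points of $Y$, so that $b*\emptyset=\emptyset$. If $Z$ and $C$ are polyhedra, then $\overline{Z\setminus C}$ is a polyhedron and
\begin{equation}\label{frontier}
\dim\big(C\cap\overline{Z\setminus C}\,\big)\le\dim Z-1 \qquad(Z\ne\emptyset).
\end{equation}
To see this, triangulate $Z$ with $Z\cap C$ as a subcomplex. The intersection then consists of proper faces of simplices of $Z$.

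\subsection{Pushing along segments}

\begin{lemma}\label{cone}
Let $C\subset U$ be compact and star-shaped about $b$, and let $T$ be compact. Then $C\cup T\into T\cup\{b\}\cup b*(C\cap T)$ in $U$.
\end{lemma}

\begin{proof}
Let $O$ be an open set containing the right-hand side. The set $E=\{x\in C:[b,x]\not\subset O\}$ is compact and misses $T\cup\{b\}$. Take a smooth $\chi\ge0$, compactly supported in $U\setminus T$, with $\chi=1$ on $E$. The flow of $\chi(x)(b-x)$ fixes $T$ and moves each point of $C$ along its segment towards $b$. While the point is in $E$, its distance from $b$ decays like ${\rm e}^{-t}$. Once it is in $C\setminus E\subset O$, it stays there. So the flow carries $C\cup T$ into $O$ in finite time.
\end{proof}

Repeating this move lets us follow a homotopy, leaving behind only a set of lower dimension.

\begin{lemma}\label{homotopy}
Let $P=P_0\cup P_1\subset\R^N$, where $P_0,P_1$ are polyhedra of dimension at most $q\le N-3$. Let $f_t:P\to\R^N$, $0\le t\le1$, be a homotopy starting at the inclusion, such that $f_t$ fixes $P_1$ pointwise and $f_t(P_0)\subset U$ for all $t$. If $O\supseteq f_1(P)$ is open, then $P\into Q\cup Z$ in $U$ for some polyhedra $Q\subset O$ and $Z\subset U$ with $\dim Z\le q-1$. If $q=1$ we can take $Z=\emptyset$.
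\end{lemma}

\begin{proof}
Triangulate $P$ finely, with $P_0$ and $P_1$ as subcomplexes, and take closely spaced times $0=t_0<\dots<t_J=1$. For $i=1,\dots,J$ in turn, move each vertex $v\notin P_1$, one vertex at a time, to a point very near $f_{t_i}(v)$. Choose each new position outside every proper affine subspace spanned by positions used earlier, the original vertices included. At each stage the current positions define a map $f:P\to\R^N$ that is affine on simplices. By uniform continuity we can arrange that the last of these maps has its image in $O$, and that $b*f(\sigma)\subset U$ whenever a vertex of $\sigma$ is about to be moved to $b$.

Consider a single move, which takes $v$ to $b$ and changes $f$ to $f'$. Given a polyhedron $Z\subset U$ of dimension at most $q-1$, we find another such polyhedron $Z'$ with $f(P)\cup Z\into f'(P)\cup Z'$ in $U$. Starting from $Z=\emptyset$, this proves the lemma.

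Let $P'$ be the union of the simplices that contain $v$, and $P''$ the union of the others. Put
\[
C=b*f(P'),\qquad T=f(P'')\cup\overline{Z\setminus C},
\]
so that $f(P)\cup Z\subseteq C\cup T$. We claim that
\begin{equation}\label{meet}
C\cap T\subseteq f(P'\cap P'')\cup Y
\end{equation}
for a polyhedron $Y\subseteq C$ with $\dim Y\le q-2$. By \eqref{frontier}, we need only examine $(b*f(\sigma))\cap f(\tau)$ for simplices $\sigma\ni v$ and $\tau\not\ni v$. Let $W$ consist of $b$ and the current positions of the vertices of $\sigma$ and $\tau$.

If $W$ affinely spans $\R^N$, the intersection has dimension at most
\[
(q+1)+q-N\le q-2.
\]
If it does not, then no new position in $W$ is an affine combination of earlier points of $W$. So every affine dependence in $W$ involves only original positions. Write a point of the intersection as a convex combination in the two ways. The weights agree at the new positions, and they agree at the original ones because $\sigma$ and $\tau$ meet in a common face. The point therefore lies in $f(\sigma\cap\tau)\subseteq f(P'\cap P'')$. This proves \eqref{meet}.

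Since $f'(P)=f(P'')\cup\{b\}\cup b*f(P'\cap P'')$, Lemma \ref{cone} gives what we want with $Z'=Z\cup b*Y$. If $q=1$, then $Y=\emptyset$ at every move.
\end{proof}

\subsection{From the attractor to a point}

The attraction property is used only in the next lemma, which is a variant of the proof of trivial shape in Robinson and S\'anchez-Gabites (2016). It applies to $X$ both in $\R^m$ and in the hyperplane $\{0\}\times\R^n$, which we identify with $\R^n$.

\begin{lemma}\label{retract}
Let $N=m$ or $N=n$. For each open $U\supset X$ in $\R^N$ there is a continuous map $\pi:\R^N\to U$ that is the identity on an open neighbourhood $V$ of $X$.
\end{lemma}

\begin{proof}
Take a ball $B\supset\A$ in $H$ and a time $t$ with $LS(t)B\subset U$. A continuous map from a closed subset of a metric space into a convex subset of a normed space extends continuously to the whole space, with values in the same convex set (Dugundji, 1951). So $S(-t)\circ(L|_\A)^{-1}$ extends to a continuous map $E:\R^N\to B$. Then $\pi_0=L\circ S(t)\circ E$ maps $\R^N$ into $U$ and fixes $X$ pointwise. The points $x$ with $[x,\pi_0(x)]\subset U$ form a neighbourhood of $X$. Take a cut-off $\chi$ supported there and equal to $1$ near $X$, and put $\pi(x)=\chi(x)x+(1-\chi(x))\pi_0(x)$.
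\end{proof}

\begin{lemma}\label{spine}
For each open $U\supset X$ in $\R^m$ there is a polyhedron $\Delta\subset U$, of dimension at most $m-3$, such that $X\into\Delta$ in $U$.
\end{lemma}

\begin{proof}
A vector field on the hyperplane that is compactly supported in $U$ extends to such a field on $\R^m$. We may therefore work in $\R^n$. Take an open $U'\supset X$ with compact closure in $U$, and let $\pi:\R^n\to U'$ and $V$ be as in Lemma \ref{retract}.

The set $\R^n\setminus X$ is connected. Otherwise it has a bounded component $\Omega$, and for $p\in\Omega$ Lemma \ref{retract} gives a map $\overline\Omega\to\R^n\setminus\{p\}$ that fixes $\partial\Omega\subseteq X$ pointwise. Extended by the identity, this map contradicts the no-retraction theorem. Also, since $H_1(\R^n)=0$, the Mayer--Vietoris map
\[
H_0(V\setminus X)\longrightarrow H_0(V)\oplus H_0(\R^n\setminus X)
\]
is injective. Hence two points of $V\setminus X$ that are joined by a path in $V$ are joined by a path in $V\setminus X$.

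Take a cubical grid so fine that the union $R$ of the cubes meeting $\overline{U'}$ lies in $U$, and every edge meeting $X$ lies in $V$. The set $X$ has measure zero, being a Lipschitz image of a set of dimension less than $n$. So we can place the grid with no vertex in $X$. Let $P$ be the union of the edges in $R$. Let $P_0$ be the union of those that meet $X$, and $P_1$ the union of the rest.

By the previous paragraph there is a continuous map $\alpha:P_0\to V\setminus X$ that fixes the vertices. Put $f_t(x)=\pi((1-t)x+t\alpha(x))$ on $P_0$ and $f_t(x)=x$ on $P_1$. Then $f_1(P)$ misses $X$. Lemma \ref{homotopy}, with $q=1\le n-3$ and $O=\R^n\setminus X$, gives a composition $h$ of flow maps supported in $U'$ such that $h(P)\cap X=\emptyset$. Thus $X\into X':=h^{-1}(X)\subset R\setminus P$.

Choose coordinates in which the vertices of the grid form $\Z^n$. By compactness there is a $\delta>0$ such that each point of $X'$ has two coordinates at distance at least $\delta$ from $\Z$. The flow $\dot x_i=\sin2\pi x_i$ $(1\le i\le n)$, cut off outside $R$, preserves each cube of $R$ and drives those two coordinates uniformly towards $\Z+\frac12$. Hence $X'\into\Delta$ in $U$, where $\Delta$ is the set of points of $R$ with at least two coordinates in $\Z+\frac12$. This polyhedron has dimension $n-2=m-3$.
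\end{proof}

\begin{proposition}\label{point}
If $p\in X$ and $U\supset X$ is open in $\R^m$, then $X\into\{p\}$ in $U$.
\end{proposition}

\begin{proof}
Lemma \ref{retract} gives open neighbourhoods $U=U_0\supseteq U_1\supseteq\dots\supseteq U_{m-3}$ of $X$ and maps $\pi_q:\R^m\to U_{q-1}$ that are the identity on $U_q$. Lemma \ref{spine} takes $X$ to a polyhedron of dimension at most $m-3$ in $U_{m-3}$. We lower this dimension one unit at a time.

Let $P\subset U_q$ be a polyhedron of dimension at most $q$, where $1\le q\le m-3$, and let $C\subset U_q$ be a cube centred at $p$. Apply Lemma \ref{homotopy} in $U_{q-1}$, with $P_1=\emptyset$, $f_t(x)=\pi_q((1-t)x+tp)$ and $O$ the interior of $C$. Then apply Lemma \ref{cone} with $T=\overline{Z\setminus C}$. We obtain
\[
P\into C\cup Z=C\cup T\into T\cup\{p\}\cup p*(C\cap T).
\]
By \eqref{frontier}, the last set is a polyhedron in $U_{q-1}$ of dimension at most $q-1$. When $q=1$ it is $\{p\}$.
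\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $L$ and $g$ from Section \ref{sec:dyn}. Let $U$ be the open $\varepsilon$-neighbourhood of $L\A$, and let $B\subset U$ be a closed ball centred at a point $p\in L\A$. By Proposition \ref{point} there is a diffeomorphism $h$, compactly supported in $U$, that maps $L\A$ into the interior of $B$. Thus $B'=h^{-1}(B)$ is a compact neighbourhood of $L\A$ contained in $U$. Choose a smooth $\theta:\R^m\to[0,1]$, supported in the interior of $B'$ and equal to $1$ near $L\A$, and set
\[
\mathcal F(x)=\theta(x)g(x)+(1-\theta(x))\,Dh(x)^{-1}\big(p-h(x)\big).
\]
This field equals $g$ near $L\A$ and is smooth off $L\A$. Items 1--3 therefore follow from Proposition \ref{field}, with $x(t)=Lu(t)$.

For large $|x|$ we have $\mathcal F(x)=p-x$, so solutions exist for all time. Unique solutions of a continuous vector field depend continuously on their initial data (Hartman, 1964, Chapter V), so \eqref{ode} generates a flow $\Phi_t$. In the coordinate $y=h(x)$, the equation reads $\dot y=p-y$ outside the interior of $B$. Hence $B'$ is positively invariant and absorbs every bounded set in finite time.

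The compact sets $\Phi_t(B')$ decrease as $t$ increases, so
\[
\mathcal X=\bigcap_{t\ge0}\Phi_t(B')
\]
is compact, invariant and attracts $B'$. It is therefore the global attractor. As $L\A$ is an invariant subset of $B'$, we have $L\A\subseteq\mathcal X\subseteq B'\subset U$, which is item 4.
\end{proof}

\section{Conclusion}

We have proved the theorem of Pinto de Moura et al.\ (2010) in every dimension $m>\max\{d+1,4\}$, with a map $L$ that does not depend on $\varepsilon$. The one spare coordinate is used twice: it makes room for the shears of Lemma \ref{shear}, and it supplies the third unit of codimension in Lemma \ref{spine}.

The hypotheses remain strong. Eden et al.\ (2011) constructed attractors of parabolic equations that have no linear embedding with log-Lipschitz inverse, so the bound on $\dim_{\rm A}(\A-\A)$ is a real restriction. Our construction also does not decide whether one can always achieve $\mathcal X=L\A$.

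\end{document}
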